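\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Functional identities on prime Lie algebras]{Functional identities on prime Lie algebras and Albert's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

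\begin{abstract}
The functional identity $[q(x,x),x]=0$, with $q$ bilinear, is solved in every prime Lie algebra of characteristic $0$. A nontrivial solution exists only if the central closure of the Lie algebra comes from a Poisson algebra or, possibly after a quadratic field extension, from an associative algebra. The solution is then essentially the square map. This settles Albert's problem on Lie-admissible algebras for prime, in particular simple, Lie algebras of arbitrary dimension. It also yields a description of commutativity preserving linear maps from associative algebras onto centrally closed prime Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $F$. The {\em trace} of a bilinear map $q:L\times L\to L$ is the map $x\mapsto q(x,x)$. It is called {\em commuting} if
\begin{equation}\label{com}
[q(x,x),x]=0\quad\mbox{for all $x\in L$.}
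\end{equation}
The maps $x\mapsto\mu(x)x$, with $\mu$ a linear functional, are commuting traces which we call {\em trivial}. There are two familiar sources of other examples. If $A$ is a unital associative algebra or a unital Poisson algebra, then $x^2$ commutes with $x$, and after choosing a complement of $F1$ in $A$ we obtain a commuting trace on the Lie algebra $A/F1$. The purpose of this paper is to show that prime Lie algebras of characteristic $0$ admit no further examples. In other words, a single nontrivial solution of \eqref{com} is enough to reconstruct an associative or a Poisson algebra from $L$.

Brešar's description of commuting traces on prime associative rings \cite{B93} is one of the origins of the theory of functional identities, and is the basis of its applications to Lie isomorphisms and commutativity preservers (see \cite{FIbook}). The treatment of commutativity preservers on zero Lie product determined Banach algebras in \cite{B} follows the same pattern: the preserver gives rise to a functional identity, which is then solved by means of the $3$-freeness of the target algebra. All these arguments need an associative product, although the problems themselves involve only the Lie product. For commuting {\em linear} maps, a purely Lie theoretic solution was found by Brešar and Zhao \cite{BZ}, who proposed it as a test case for a theory of functional identities on Lie algebras. Their main formula, which is also the tool behind \cite[Theorem 3.1]{B}, will be one of our ingredients.

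The identity \eqref{com} has a second, older, history. A nonassociative algebra $B$ is {\em Lie-admissible} if the commutator turns it into a Lie algebra $B^-$. In 1948, Albert \cite{A} raised the problem of determining the flexible algebras $B$ for which $B^-$ is a semisimple Lie algebra. Flexible algebras are third power-associative, and the latter condition is just \eqref{com} for the square map of $B$. In finite dimension and characteristic $0$ the problem was solved by Laufer and Tomber \cite{LT} (for power-associative algebras), by Benkart and Osborn \cite{BO} and Okubo and Myung \cite{OM}, and, for third power-associative algebras, by Benkart \cite{Be}. In infinite dimension it was solved for the Virasoro algebra \cite{My}, for Kac--Moody algebras \cite{JKL}, and, by Beidar and Chebotar \cite{BC}, for Lie ideals in prime associative algebras and in their skew elements, under restrictions on the degree. See also \cite[Problem 4]{Zu}. These results rely on a root space decomposition or on an ambient associative algebra. We are not aware of an earlier result covering all simple Lie algebras.

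Section \ref{s2} collects the facts on prime Lie algebras that we need. In Section \ref{s3} we establish a cancellation principle which serves as a substitute for $d$-freeness. Roughly speaking, it says that if $L$ is infinite-dimensional, then one may cancel the operator $\operatorname{ad}x$ in operator identities without ever arriving at a false identity of $L$. Its proof ends with an appeal to two theorems of Zelmanov.

The main results are in Section \ref{s4}. Theorem \ref{main} states that every commuting trace on a centrally closed prime Lie algebra $L$ is induced by the square map of a unital Jordan--Lie algebra $A$ with $A/F1\cong L$. Here, a Jordan--Lie algebra is either a Poisson algebra or becomes an associative algebra over an at most quadratic extension of $F$. Theorem \ref{uniq} adds that a nontrivial commuting trace is unique up to a scalar factor and a trivial summand. Arbitrary prime Lie algebras and biadditive maps are reduced to this case in Corollary \ref{cadd}. No finiteness condition, grading, or invariant form is assumed.

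In Section \ref{s5} we deduce the solution of Albert's problem. In Section \ref{s6} we return to commutativity preservers, now with no product given on the target. Apart from a degenerate case related to $2\times2$ matrices, a commutativity preserving linear map from an associative algebra onto a centrally closed prime Lie algebra turns out to be either a scalar multiple of a Lie homomorphism or a passage to a classical limit.

\section{Prime Lie algebras preliminaries}\label{s2}

Throughout, $F$ is a field of characteristic $0$. In any Lie algebra $L$ we write $D_x=\operatorname{ad}x$, and denote the terms of the derived series by $L'=L^{(1)}$, $L''=L^{(2)}$, $L^{(3)}$, and so on.

\begin{definition}
A nonzero Lie algebra $L$ over $F$ is {\em prime} if $[I_1,I_2]\ne0$ for all nonzero ideals $I_1,I_2$. It is {\em centrally closed} if, in addition, every $L$-module homomorphism from a nonzero ideal of $L$ into $L$ is the multiplication by an element of $F$.
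\end{definition}

Central simple Lie algebras are examples. Every prime Lie algebra $H$ has an extended centroid $C$, which is a field, and a central closure $CH\supseteq H$, which is a centrally closed prime Lie algebra over $C$ \cite{EMO}.

{\em From now on, $L$ is a centrally closed prime Lie algebra over $F$}, and $U$ is the unital associative algebra generated by the operators $D_x$, $x\in L$. A nonzero ideal of $L$ is not solvable and has zero centralizer. In particular, $\dim L\ge3$.

We call a Lie polynomial {\em $n$-alternating} if it is multilinear and alternating in its first $n$ variables (it may have further variables). The following lemma is standard (compare \cite{EMO} and the rank theorem in \cite{R}).

\begin{lemma}\label{dens}
\begin{enumerate}
\item[{\rm (a)}] If $a\in L$ is not in the span of $a_1,\dots,a_n\in L$, then there is a $v\in U$ with $va\ne0$ and $va_1=\dots=va_n=0$.
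\item[{\rm (b)}] Let $I$ be a nonzero ideal. If $\sum_i[va_i,b_i]=0$ for all $v\in D_IU$, then $\sum_ia_i\otimes b_i=0$.
\item[{\rm (c)}] If $a_1,\dots,a_n$ are linearly independent, then $f(a_1,\dots,a_n,y_1,y_2,\dots)\ne0$ for some $n$-alternating $f$ and some $y_j\in L$.
\item[{\rm (d)}] Let $\Gamma$ be an $L$-submodule of $L\oplus L$ such that $[a,b']=[b,a']$ for all $(a,b),(a',b')\in\Gamma$. Then either $\Gamma\subseteq0\oplus L$, or there is a $\lambda\in F$ such that $b=\lambda a$ for all $(a,b)\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $n$, the case $n=0$ being clear. Let $U_0$ be the annihilator of $a_1,\dots,a_{n-1}$ in $U$. If the assertion fails, then $va_n\mapsto va$, $v\in U_0$, is a well-defined module homomorphism on the ideal $U_0a_n$. Hence $U_0(a-\lambda a_n)=0$ for some $\lambda\in F$, contrary to the induction hypothesis.

(b) We may assume that the $a_i$ are linearly independent. Given $i$, choose $v_0\in U$ that annihilates $a_j$ exactly when $j\ne i$. Then $b_i$ commutes with the nonzero ideal $[I,Uv_0a_i]$, so $b_i=0$.

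(c) The case $n=1$ is clear. By induction, choose an $(n-1)$-alternating $f$ and elements $y_j$ such that, with $b_i=f(a_1,\dots,\widehat{a_i},\dots,a_n,y_1,\dots)$, we have $b_n\ne0$. By (b), $\sum_i(-1)^i[va_i,b_i]\ne0$ for some product $v$ of operators $D_z$. This expression is a value of an $n$-alternating polynomial.

(d) Since $[va,b']=[vb,a']$ for all $v\in U$, (b) gives $a\otimes b'=b\otimes a'$. If some $(a,b)\in\Gamma$ has $a\neq0$, this shows first that $b=\lambda a$, and then that $b'=\lambda a'$ for all $(a',b')\in\Gamma$.
\end{proof}

We will use two theorems of Zelmanov on Lie algebras of characteristic $0$. If all operators $D_x$ are algebraic of bounded degree, then the algebra is locally finite-dimensional \cite{Z1}. If $D_x^N=0$ for all $x$ and a fixed $N$, then it is nilpotent \cite{Z2}.

\begin{lemma}\label{zel}
If every $D_x$, $x\in L$, is algebraic over $F$ of degree at most $N$, then $L$ is finite-dimensional.
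\end{lemma}

\begin{proof}
By \cite{Z1}, $L$ is the directed union of its finite-dimensional subalgebras $H$. The semisimple algebra $H/\rad H$ has at most $N$ roots over the algebraic closure, because the roots take distinct values at a suitable element of a Cartan subalgebra. Hence $\dim H/\rad H\le2N$, and the values on $H$ of $(2N+1)$-alternating polynomials lie in $\rad H$.

Let $I$ be the ideal spanned by the values of these polynomials on $L$. Any $x\in[I,L]$ lies in the nilpotent ideal $[\rad H,H]$ of $H$ for all sufficiently large $H$. Thus $D_x$ is locally nilpotent, and so $D_x^N=0$. By \cite{Z2}, the ideal $[I,L]$ is nilpotent. Consequently $I=0$, and $\dim L\le2N$ by Lemma \ref{dens}\,(c).
\end{proof}

The next lemma is essentially due to Brešar and Zhao.

\begin{lemma}\label{bz}
Let $H$ be any Lie algebra over $F$ and let $f$ be a linear map from $H$ to an $H$-module such that $x\cdot f(x)=0$ for all $x$. Set
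$$K(x,y)=x\cdot f(y)-f([x,y]),\qquad G(v,x,y)=v\cdot K(x,y).$$
Then $G$ is alternating, and its values span a submodule annihilated by $H'$.
\end{lemma}

\begin{proof}
That $H'$ annihilates the values of $G$ is \cite[Lemma 3.1]{BZ}. Since $x\cdot f(y)=-y\cdot f(x)$, the map $K$ is skew-symmetric, and
$$G(y,x,y)=[y,x]\cdot f(y)-y\cdot f([x,y])=0.$$
Thus $G$ is alternating. Expanding $G(v,x,y)-G(x,v,y)$ and using the Jacobi identity we obtain
$$2G(v,x,y)=K([v,x],y)+K([x,y],v)+K([y,v],x),$$
so the values of $G$ span a submodule.
\end{proof}

In particular, a linear map $f:L\to L$ with $[x,f(x)]=0$ has $K=0$, and is therefore a scalar multiple of the identity.

Finally, we record two elementary facts about a bilinear map $p:L\times L\to L$.
\begin{enumerate}
\item[(L1)] If $p(x,x)\in Fx$ for all $x$, then $p(x,x)=\mu(x)x$ for a unique linear functional $\mu$.
\item[(L2)] If $p$ is skew-symmetric and $p(x,y)\in Fx+Fy$ for all $x,y$, then $p(x,y)=\mu(x)y-\mu(y)x$ for a unique linear functional $\mu$.
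\end{enumerate}
For (L1), note that on a finite-dimensional subspace the coordinates $p_i$ of $p(x,x)$ satisfy $x_ip_j=x_jp_i$, so $x_i$ divides $p_i$. For (L2), note that $p(x,\cdot)$ induces an operator on $L/Fx$ which preserves every line, and is hence a scalar $\mu(x)$. The additivity of $\mu$ follows from $\dim L\ge3$.

\section{Cancellation in functional identities}\label{s3}

Let $Q$ be the space of all {\em symmetric} bilinear maps $q:L\times L\to L$ satisfying \eqref{com}. It is an $L$-module under
$$(w\cdot q)(x,y)=[w,q(x,y)]-q([w,x],y)-q(x,[w,y]).$$

By a {\em form} we mean an $L$-equivariant multilinear map $X(y_1,\dots,y_k)$ with values in $\End_F(L)$, each of whose arguments ranges over $L$ or over $Q$. More generally, consider maps $X(u;y_1,\dots,y_k)$ which are multilinear in the $y_i$ and depend on a parameter $u\in L$. On such maps we define commuting operators $d_1,\dots,d_k,t$ by
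$$d_iX=X(u;y_1,\dots,u\cdot y_i,\dots,y_k),\qquad tX=XD_u.$$
The equivariance of a form means that
\begin{equation}\label{equi}
D_uX=(t+d_1+\dots+d_k)X.
\end{equation}
Since $[u,u]=0$, the same formula holds for a map obtained from a form by setting some of its arguments equal to $u$. Let $\Lambda=\mathbb Zd_1+\dots+\mathbb Zd_k$, and let $\Sigma$ be the set of all finite products of polynomials $t+\lambda$ with $\lambda\in\Lambda$.

\begin{definition}
We say that $X$ is {\em negligible} if there is a $p\in\Sigma$ such that $pX=0$ for all values of $u,y_1,\dots,y_k$.
\end{definition}

To see the meaning of this condition, suppose that $D_u$ is diagonalizable and the $y_i$ are eigenvectors. Then a negligible $X$ vanishes on all but boundedly many eigenspaces of $D_u$.

A sum of negligible maps in the same variables is negligible. If $X$ is negligible and $Y$ is a form in other variables, then $YX$ is obviously negligible, and so is $XY$, by \eqref{equi} applied to $Y$. Negligibility is also preserved if we set an argument equal to $u$, which replaces the corresponding $d_i$ by $0$. The same is true if we substitute for $y_i$ an equivariant multilinear function of new variables, which replaces $d_i$ by the sum of their operators.

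Now take one variable $q$ ranging over $Q$ and countably many variables ranging over $L$. Let $\cE$ be the associative algebra of all finite sums of maps obtained by inserting these variables, with repetitions allowed, into forms. The sums obtained from negligible forms constitute an ideal $\cN$ of $\cE$. An element lies in $\cN$ if and only if the complete linearizations of its multihomogeneous components are negligible. In the same way, the equivariant multilinear maps with values in $L$ give rise to a Lie algebra $\cL$. All operations are pointwise. If $a\in\cL$ then $D_a\in\cE$, and $\cN$ is invariant under substituting elements of $\cL$ for the variables ranging over $L$.

\begin{theorem}\label{canc}
\begin{enumerate}
\item[{\rm (a)}] Let $X\in\cE$ and let $x$ be a variable ranging over $L$, on which $X$ may depend. If $XD_x\in\cN$ or $D_xX\in\cN$, then $X\in\cN$.
\item[{\rm (b)}] Suppose that $L$ is infinite-dimensional. If $a\in\cL$ and $D_a\in\cN$, then $a=0$.
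\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $XD_x\in\cN$. After linearization we have a form $X(x_1,\dots,x_n)$, symmetric in the displayed arguments and possibly having others, such that
$$\sum_{i=0}^nX(x_0,\dots,\widehat{x_i},\dots,x_n)D_{x_i}$$
is negligible. Let $X_j$ be obtained from $X$ by setting $j$ of the displayed arguments equal to $u$. Setting $j+1$ of the variables $x_i$ equal to $u$, we see that
$$(j+1)\,tX_j(x_1,\dots,x_{n-j})+\sum_{i=1}^{n-j}X_{j+1}(x_1,\dots,\widehat{x_i},\dots,x_{n-j})D_{x_i}$$
is negligible. For $j=n$ the sum is empty. By downward induction, every $X_j$ is negligible, including $X_0=X$. If $D_xX\in\cN$, the argument is the same in view of \eqref{equi}.

(b) Suppose this is false. By linearization there is a nonzero equivariant multilinear map $\delta(y)=\delta(y_1,\dots,y_k)$ with values in $L$, and a $p\in\Sigma$, say of degree $n$, such that $pD_\delta=0$. The values of $\delta$ span a nonzero ideal $I$. As $p$ is monic in $t$, we have
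$$D_ID_u^m\subseteq\sum_{j<n}D_ID_u^j$$
for $m=n$, and hence for all $m$. By the Poincar\'e--Birkhoff--Witt theorem and polarization, $U$ is spanned by the powers $D_u^m$, $u\in L$. Therefore every element of $D_IU$ is a linear combination of products $D_{v_1}\cdots D_{v_r}$ with $r\le n$.

Fix $r$ and consider the map
$$g=[D_{v_1}\cdots D_{v_r}\delta(y),z].$$
The ring $\mathbb Z[d_1,\dots,d_k,e_1,\dots,e_r,t]$ acts on the maps which are multilinear in $y_i,v_j,z$ and depend on $u$: here $e_j$ replaces $v_j$ by $[u,v_j]$, and $t$ replaces $z$ by $[u,z]$. We claim that $g$ is annihilated by an element of $\Sigma$. The point is that such an element does not involve the $e_j$.

Assume the contrary. Then the annihilator of $g$ is contained in a prime ideal $\mathfrak p$ disjoint from $\Sigma$. Let $m$ be a multilinear Lie monomial in some of the variables $v_1,\dots,v_r,z$. Its {\em weight} is the sum of the corresponding elements among $e_1,\dots,e_r,t$. Call $m$ {\em remote} if its weight does not belong to the additive group $\Lambda+\mathfrak p$. The monomial $z$ is remote since $\mathfrak p\cap\Sigma=\emptyset$. If $m$ is remote, then substituting its weight for $t$ in $p$ we obtain an element outside $\mathfrak p$ which annihilates $[\delta(y),m]$, and hence also every multilinear commutator in which $[\delta(y),m]$ occurs.

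Every monomial $D_{v_{j_1}}\cdots D_{v_{j_s}}z$ with distinct indices is a sum of remote monomials and of commutators of two remote monomials. This follows by induction on $s$. Indeed, if $m$ is remote, then $[v_j,m]$ or $v_j$ is remote. Suppose next that $m=[m_1,m_2]$ is not remote while $m_1,m_2$ are. If $v_j$ is remote, then so is $[v_j,m]$. If not, then both terms in
$$[v_j,m]=[[v_j,m_1],m_2]+[m_1,[v_j,m_2]]$$
are commutators of remote monomials.

By the Jacobi identity, $g$ is a sum of terms
$$\pm D_{v_{i_1}}\cdots D_{v_{i_l}}[\delta(y),D_{v_{j_1}}\cdots D_{v_{j_s}}z].$$
Since $D_{\delta(y)}$ is a derivation, the last two paragraphs show that $g$ is a sum of maps each of which is annihilated by an element outside $\mathfrak p$. The product of these elements annihilates $g$ and lies outside $\mathfrak p$. This contradiction proves the claim.

Choose one polynomial $\sum_{j=0}^Nc_j(d_1,\dots,d_k)t^j$ in $\Sigma$, with $c_N=1$, that serves for all $r\le n$. Fix $y$ with $\delta(y)\ne0$, take any $u\in L$, and set $a_j=(c_j\delta)(y)$. Then
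$$\sum_{j=0}^N[va_j,D_u^jz]=0\quad\mbox{for all $v\in D_IU$, $z\in L$.}$$
Lemma \ref{dens}\,(b) gives $\sum_ja_j\otimes D_u^j=0$. Since $a_N=\delta(y)\ne0$, the operator $D_u$ is algebraic of degree at most $N$. By Lemma \ref{zel}, $L$ is finite-dimensional, a contradiction.
\end{proof}

Thus, if $\dim L=\infty$, then $a\mapsto D_a$ embeds $\cL$ in the algebra
$$\cR=\cE/\cN,$$
in which $D_x$ may be cancelled. The next lemma allows us to factor out certain further ideals.

\begin{lemma}\label{fact}
The Lie algebra $\cL$ has no nonzero solvable ideals. Consequently, if $a\mapsto D_a$ is a Lie embedding of $\cL$ in an associative algebra $\cA$, and $\mathcal I$ is an ideal of $\cA$ with $D_{\cL^{(n)}}\mathcal I^m=0$ for some $m,n$, then $\cL$ also embeds in $\cA/\mathcal I$.
\end{lemma}

\begin{proof}
If $a$ lies in an abelian ideal, then $[D_{v_1}\cdots D_{v_r}a,a]=0$ for all $r$, where the $v_j$ are new variables. By primeness, every value of $a$ is $0$. For the second assertion, let $\mathcal K=\{a\in\cL\,|\,D_a\in\mathcal I\}$. Any product of $m+1$ elements of $D_{\mathcal K^{(n)}}$ vanishes, so the ideal $\mathcal K$ is solvable.
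\end{proof}

\section{Commuting traces of bilinear maps}\label{s4}

The following notion, which goes back to Grgin and Petersen (see \cite{GP, La}), covers associative and Poisson algebras simultaneously.

\begin{definition}
A {\em Jordan--Lie algebra} with constant $\hbar\in F$ is a vector space $A$ with a commutative product $\circ$ and a Lie product $\{\,,\,\}$ such that
\begin{align}
\{w,x\circ y\}&=\{w,x\}\circ y+x\circ\{w,y\},\label{leib}\\
x\circ(y\circ z)-y\circ(x\circ z)&=\hbar\{\{x,y\},z\}.\label{jl}
\end{align}
It is {\em unital} if $\circ$ has an identity element $1$. In this case $\{1,A\}=0$.
\end{definition}

For $\hbar=0$ these are the Poisson algebras. In general, let $\epsilon^2=\hbar$, extend the scalars to $F(\epsilon)$, and put $x\star y=x\circ y+\epsilon\{x,y\}$. Without using \eqref{jl} one computes that
\begin{equation}\label{star}
(x\star y)\star z-x\star(y\star z)=z\circ(x\circ y)-x\circ(z\circ y)-\hbar\{\{z,x\},y\}.
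\end{equation}
Thus \eqref{jl} says that $\star$ is associative. In particular, $(A,\circ)$ is a Jordan algebra. If $\hbar\ne0$, then $\{\,,\,\}$ is a nonzero multiple of the commutator of $\star$.

For a linear functional $\mu$ on $L$ we write $q_\mu(x,y)=\mu(x)y+\mu(y)x$. These maps form a submodule $Q_0$ of $Q$, and $w\cdot q_\mu=-q_{\mu D_w}$.

\begin{example}\label{ex}
Let $A$ be a unital Jordan--Lie algebra such that the Lie algebra $A/F1$ is $L$. Identify $L$ with a complement of $F1$ in $A$. Then, for $x,y\in L$,
\begin{equation}\label{ext}
x\circ y=q(x,y)+\beta(x,y)1,\qquad\{x,y\}=[x,y]+\kappa(x,y)1,
\end{equation}
where $\beta$ and $\kappa$ are bilinear functionals. Since $\{x\circ x,x\}=0$, we have $q\in Q$. Writing $xy$ for $q(x,y)$, the $L$-components of \eqref{leib} and \eqref{jl} read
\begin{align}
[w,xy]&=[w,x]y+x[w,y]+\kappa(w,x)y+\kappa(w,y)x,\label{I}\\
x(yz)-y(xz)&=\hbar[[x,y],z]+\beta(x,z)y-\beta(y,z)x.\label{II}
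\end{align}
A change of the complement adds an arbitrary element of $Q_0$ to $q$. Multiplying $\circ$ by $\lambda\ne0$ replaces $q$ by $\lambda q$ and $\hbar$ by $\lambda^2\hbar$. The choice $q=0$, $\beta=\kappa=0$, $\hbar=0$ is possible for every $L$.
\end{example}

Our main theorem says that this example is the general one.

\begin{theorem}\label{main}
Let $L$ be a centrally closed prime Lie algebra over a field $F$ of characteristic $0$, and let $q:L\times L\to L$ be a symmetric bilinear map such that $[q(x,x),x]=0$ for all $x\in L$. Then there exist bilinear functionals $\beta,\kappa$ on $L$ such that the products \eqref{ext} make $A=F1\oplus L$ a unital Jordan--Lie algebra.
\end{theorem}

\begin{proof}
We first establish \eqref{I} and \eqref{II}. In Steps 1--3 we assume that $\dim L=\infty$ and regard $q$ as the variable of Section \ref{s3}. For $a,b\in\cL$ we put $ab=q(a,b)\in\cL$ and $M_a=q(a,\cdot)\in\cE$. Operator identities are understood in $\cR$, and we keep the same notation when passing to quotients. An identity proved in $\cR$ for variables holds for all elements of $\cL$, by substitution. We write $a\cdot X=[D_a,X]$, and let $\cD$ be the unital subalgebra generated by $D_\cL$. ``Cancellation'' refers to Theorem \ref{canc}\,(a).

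Linearizing \eqref{com} gives $D_{x^2}=2D_xM_x$. Hence $2D_x[D_x,M_x]=[D_x,D_{x^2}]=0$, and $[D_x,M_x]=0$ by cancellation. Therefore
\begin{equation}\label{basic}
D_{ab}=D_aM_b+D_bM_a=M_aD_b+M_bD_a,\qquad[D_a,M_b]=[M_a,D_b].
\end{equation}

\smallskip
{\em Step 1: proof of \eqref{I}.} We apply Lemma \ref{bz} to the map $a\mapsto M_a$ from $\cL$ to $\cR$. Thus $K(a,b)=[D_a,M_b]-M_{[a,b]}$, and the values of $G$ span a submodule $V$ with $\cL'\cdot V=0$. Let $\cC$ be the centralizer of $D_{\cL''}$ in $\cR$. It is a subalgebra and a submodule, and it contains the values of $K$. We work in the subalgebra $\cA=\cD\cC$. For $w,x\in\cL$ put $g=[w,x^2]-2x[w,x]$. By \eqref{basic},
\begin{equation}\label{Dg}
D_g=2D_xK(w,x).
\end{equation}

Fix $w\in\cL$ and $X\in\cC$, and set $Y(x)=[K(w,x),X]\in\cC$. If $c\in\cL''$, then $X$ commutes with $D_{[c,x]}$ and with $D_{[c,g]}=2D_{[c,x]}K(w,x)$. Hence the bilinear map $B_c(x,y)=D_{[c,x]}Y(y)$ is skew-symmetric. Let also $e\in\cL''$. Commuting the relation $B_e(x,y)=-B_e(y,x)$ with $D_c$ we obtain
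$$B_c([e,x],y)=-B_c([e,y],x)=B_c(x,[e,y]).$$
So $\operatorname{ad}e$ is self-adjoint with respect to $B_c$ for all $e\in\cL''$. A commutator of self-adjoint operators is skew-adjoint, and therefore $B_c([e,x],y)=0$ for $e\in\cL^{(3)}$. In particular, $Y(y)$ belongs to
$$\{Z\in\cA\,|\,D_{\cL^{(5)}}Z=0\},$$
which is an ideal of $\cA$. By Lemma \ref{fact} we may factor it out. Now the values of $K$ lie in the center of $\cC$. So does $V$, since the center is invariant under derivations.

We claim that in this algebra, and in any of its quotients,
\begin{equation}\label{VV}
X\in\cC,\ \ \cL'\cdot X=0\quad\Longrightarrow\quad(\cL\cdot X)V^2=0.
\end{equation}
Indeed, such an $X$ commutes with $D_{[v,x]}$ and with
$$D_{[v,g]}=2D_{[v,x]}K(w,x)+2D_xG(v,w,x),$$
whence $(x\cdot X)G(v,w,x)=0$. Thus $(x\cdot X)G(a,b,c)G(a',b',c')$ is alternating in $x,a,b,c$ and in $x,a',b',c'$, and so in all seven arguments. But it is unchanged by the interchange of the two triples, which is an odd permutation. This proves \eqref{VV}.

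Let $V_1=\cL\cdot V\subseteq V$. Applying \eqref{VV} to $X\in V$ we get $V_1^3=0$. As $V_1$ is a submodule centralizing $\cC$, the space $\cA V_1=V_1\cA$ is a nilpotent ideal, and we factor it out. Now $\cL'$ annihilates the values of $K$, so \eqref{VV} gives $V^3=0$, and we factor out $\cA V$ as well. In the resulting algebra, in which $\cL$ is still embedded, $K(w,x)$ commutes with $\cD$. If $v$ is any product of adjoint operators on $\cL$, then \eqref{Dg} yields
$$D_{[vg,x]}=2D_{[vx,x]}K(w,x)=D_{[vx,g]}.$$
Hence $[vg,x]=[vx,g]$ in $\cL$, and so identically on $L$. By Lemma \ref{dens}\,(b), $(w\cdot q)(x,x)=g\in Fx$ for all $q\in Q$ and $w,x\in L$. Now (L1) gives \eqref{I}.

By its uniqueness, $\kappa$ is an invariant trilinear function of $q,w,x$. Taking $w=x=y$ in \eqref{I} shows that it is skew-symmetric in $w,x$. The operator $z\mapsto\kappa(w,z)x$ is annihilated by $D_x$, and so is zero in $\cR$. Therefore \eqref{I} implies that in $\cR$
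\begin{equation}\label{S}
S(a,b):=[D_a,M_b]=[M_a,D_b]=M_{[a,b]}+\kappa(a,b),
\end{equation}
where the scalar function $\kappa(a,b)$ is central.

\smallskip
{\em Step 2: the commutators $[M_a,M_b]$.} We return to $\cR$ and define
\begin{align*}
T(a,b)&=[M_a,M_b],\\
J(a,b,c)&=T([a,b],c)+T([b,c],a)+T([c,a],b),\\
P(a,b)&=M_{ab}-M_aM_b,\\
R(a,b,c)&=T(a,b)D_c-P(c,[a,b]).
\end{align*}
The map $J$ is alternating. By \eqref{S}, $e\cdot T(a,b)=T([e,a],b)+T(a,[e,b])$, that is,
\begin{equation}\label{J1}
J(e,a,b)=e\cdot T(a,b)+T([a,b],e).
\end{equation}
Together with the Jacobi identity, this gives
\begin{equation}\label{J2}
e\cdot J(a,b,c)=J(e,[a,b],c)+J(e,[b,c],a)+J(e,[c,a],b).
\end{equation}
From \eqref{basic} and \eqref{S} we have
\begin{align*}
e\cdot M_{ab}=[M_e,D_{ab}]&=T(e,a)D_b+M_aS(e,b)+T(e,b)D_a+M_bS(e,a),\\
e\cdot(M_aM_b)&=S(e,a)M_b+M_aS(e,b),
\end{align*}
and so
\begin{equation}\label{P}
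e\cdot P(a,b)=T(e,a)D_b+T(e,b)D_a+T(b,[e,a]).
\end{equation}
It follows from \eqref{J1} and \eqref{P} that
\begin{equation}\label{R1}
e\cdot R(a,b,c)=J(e,a,b)D_c+W(a,b;e,c),
\end{equation}
where
$$W(a,b;e,c)=T(a,b)D_{[e,c]}-T(e,c)D_{[a,b]}-T([a,b],[e,c]).$$

Next we compute $S(x^2,z)$ in two ways. On the one hand it equals
$$[2M_xD_x,M_z]=2T(x,z)D_x+2M_xM_{[x,z]}+2\kappa(x,z)M_x.$$
On the other hand, $[x^2,z]=2x[x,z]+2\kappa(x,z)x$ by \eqref{I}, so it equals
$$2M_{x[x,z]}+2\kappa(x,z)M_x+\kappa(x^2,z).$$
Thus $2R(x,z,x)=\kappa(x^2,z)$ is central. As $R$ is skew-symmetric in its first two arguments, $e\cdot R(a,b,c)$ is alternating in $a,b,c$. Now $W$ changes sign when $e$ and $c$ are interchanged, and also when the two pairs are interchanged. Hence \eqref{R1} gives
\begin{align*}
e\cdot R(b,c,a)+a\cdot R(b,c,e)&=J(e,b,c)D_a+J(a,b,c)D_e,\\
e\cdot R(a,b,c)+a\cdot R(e,c,b)&=J(e,a,b)D_c+J(a,e,c)D_b.
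\end{align*}
Adding these relations we arrive at
\begin{equation}\label{R2}
\begin{split}
2e\cdot R(a,b,c)={}&J(a,b,c)D_e+J(e,b,c)D_a\\
&+J(a,e,c)D_b+J(a,b,e)D_c.
\end{split}
\end{equation}

The element $M_{x^2}$ commutes with $D_{x^2}=2M_xD_x$. It also commutes with $D_x$, because $[M_{x^2},D_x]=[D_{x^2},M_x]=0$. Therefore $T(x^2,x)D_x=0$, and $T(x^2,x)=0$ by cancellation. Consequently $R(x^2,x,c)=0$ and, by \eqref{J1}, $J(e,x^2,x)=0$. Taking $a=x^2$ and $b=x$ in \eqref{R2} and cancelling $D_x$, we obtain
\begin{equation}\label{der}
J(x^2,e,c)=2J(x,e,c)M_x.
\end{equation}
For every $X\in\cR$ we have
$$x^2\cdot X=2D_x[M_x,X]+2(x\cdot X)M_x=2[M_x,X]D_x+2M_x(x\cdot X).$$
If $X=J(a,b,c)$, then $x^2\cdot X=2(x\cdot X)M_x$ by \eqref{J2} and \eqref{der}. By cancellation, the values of $J$ commute with every $M_x$. Knowing this, we see from \eqref{R2} and \eqref{der} that $x^2\cdot X=2M_x(x\cdot X)$ for $X=R(a,b,c)$. So the values of $R$ also commute with every $M_x$. The Jacobi identity shows that
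$$J(a,b,c)D_e=R([a,b],c,e)+R([b,c],a,e)+R([c,a],b,e).$$
Commuting this with $M_x$ gives $J(a,b,c)S(x,e)=0$. Commuting once more, with $M_y$, gives $J(a,b,c)T([x,e],y)=0$. In particular, the product of any two values of $J$ is zero.

Consider the unital subalgebra of $\cR$ generated by all $D_a$ and $M_a$. The span of the values of $J$ is invariant under commutation with these generators, so it generates an ideal of square zero. Let $\cB$ be the quotient by this ideal. By Lemma \ref{fact}, $\cL$ embeds in $\cB$. In $\cB$ we have $W=0$ by \eqref{R1} and \eqref{R2}, and $T([a,b],[e,c])=[D_{[a,b]},T(e,c)]$ by \eqref{J1}. Therefore
\begin{equation}\label{prop}
T(a,b)\,r\,D_{[e,c]}=D_{[a,b]}\,r\,T(e,c)
\end{equation}
holds for $r=1$. It follows for all $r\in\cD$ by induction on the length of $r$, moving its factors to the right, since $D_{[e,c]}$ and $T(e,c)$ are both equivariant in $e,c$.

\smallskip
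{\em Step 3: proof of \eqref{II}.} Let $\cH$ be the set of all $(X,Y)\in\cB\oplus\cB$ such that
$$T(a,b)\,r\,X=D_{[a,b]}\,r\,Y\quad\mbox{for all $a,b\in\cL$, $r\in\cD$.}$$
This is a $\cD$-subbimodule, and it contains $(D_{[e,c]},T(e,c))$ by \eqref{prop}. The set
$$\Gamma=\{(m,h)\in\cL\oplus\cL\,|\,(D_m,D_h)\in\cH\}$$
is an $\cL$-submodule. If $(0,h)\in\Gamma$, then $D_{\cL'}D_h=0$. Such elements $h$ thus form a solvable ideal of $\cL$, and so are zero. If $(m,h),(m',h')\in\Gamma$, then $\Gamma$ contains both $([m,m'],[m,h'])$ and $([m,m'],[h,m'])$. Hence
\begin{equation}\label{pair}
[m,h']=[h,m'].
\end{equation}

Put $Z(a,b)=(D_bD_a,P(a,b))$. Comparing \eqref{P} with
$$e\cdot(D_bD_a)=D_{[e,a]}D_b+D_{[e,b]}D_a+D_{[b,[e,a]]},$$
we see that $Z(a,b)$ commutes with $\cD$ modulo $\cH$. Now let
$$m=[[x,y],z],\qquad h=x(yz)-y(xz).$$
By \eqref{basic}, $D_h=T(x,y)D_z+P(y,z)D_x-P(x,z)D_y$, and therefore
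$$(D_m,D_h)=(D_{[x,y]},T(x,y))D_z+Z(y,z)D_x-Z(x,z)D_y.$$
Taking repeated commutators with elements of $D_\cL$, we get
$$(D_{vm},D_{vh})\equiv Z(y,z)D_{vx}-Z(x,z)D_{vy}\pmod{\cH}$$
for every linear combination $v$ of products of adjoint operators on $\cL$. If $f$ is a $3$-alternating polynomial, then $v=f(\,\cdot\,,x,y,\dots)$ is such an operator, and $vx=vy=0$. Consequently,
$$\big(f(m,x,y,\dots),\,f(h,x,y,\dots)\big)\in\Gamma.$$

We now fix $q\in Q$. The values of all these pairs span an $L$-submodule of $L\oplus L$. By \eqref{pair}, used with disjoint sets of variables, Lemma \ref{dens}\,(d) applies to it. Suppose that all first components vanish. Then $[[x,y],z]\in Fx+Fy$ for all $x,y,z\in L$ by Lemma \ref{dens}\,(c). By (L2) this gives $D_x^3\in FD_x$ for all $x$, contrary to Lemma \ref{zel}. Hence there is an $\hbar\in F$ such that $f(h-\hbar m,x,y,\dots)=0$ identically on $L$ for every $3$-alternating $f$. By Lemma \ref{dens}\,(c), $h-\hbar m\in Fx+Fy$, and (L2) gives \eqref{II}.

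\smallskip
{\em Step 4: the finite-dimensional case.} If $\dim L<\infty$, then $L$ is central simple and remains simple over the algebraic closure $\overline F$. Benkart's theorem \cite{Be} states that, over $\overline F$, either $q\in Q_0$, or $L=\mathfrak{sl}_n$ with $n\ge3$ and $q$ is congruent modulo $Q_0$ to a multiple of the traceless part of the Jordan product of matrices. By Example \ref{ex}, \eqref{I} and \eqref{II} hold over $\overline F$. By (L1) and (L2), these two assertions amount to $g\wedge x=0$ and $h\wedge x\wedge y=\hbar\,m\wedge x\wedge y$, with $g,h,m$ as above. The latter is a system of linear equations for $\hbar$ with coefficients in $F$. So \eqref{I} and \eqref{II} hold over $F$.

\smallskip
{\em Step 5: construction of $A$.} We have seen that \eqref{I} forces $\kappa$ to be skew-symmetric. We may write \eqref{I} as $w\cdot q=q_{\kappa(w,\cdot)}$. Computing $[v,w]\cdot q$ from this, we find
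$$\kappa([v,w],x)=\kappa(v,[w,x])-\kappa(w,[v,x]).$$
Summing \eqref{II} over the cyclic permutations of $x,y,z$ and using $\dim L\ge3$, we see that $\beta$ is symmetric. Thus \eqref{ext} defines on $A=F1\oplus L$ a commutative product with identity element $1$ and a Lie product in which $1$ is central. By \eqref{I} and \eqref{II}, the identities \eqref{leib} and \eqref{jl} hold on $A$ modulo $F1$.

Let $\rho(w;x,y)1$ be the left side of \eqref{leib} minus the right side. Apply $\{w,\cdot\}$ to the congruence \eqref{jl} and expand. Modulo $F1$, all that remains is
$$\rho(w;y,z)x-\rho(w;x,z)y\in F1.$$
Choosing $x\notin F1+Fy$ gives $\rho=0$, so \eqref{leib} holds. Therefore \eqref{star} is valid, and shows that the associator $(x,y,z)$ of $\star$ takes values in $F(\epsilon)1$. In every algebra,
$$x\star(y,z,w)+(x,y,z)\star w=(x\star y,z,w)-(x,y\star z,w)+(x,y,z\star w).$$
Choosing $x\notin F1+Fw$ gives $(y,z,w)=0$. By \eqref{star}, \eqref{jl} holds.
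\end{proof}

The following uniqueness theorem is the Lie counterpart of the main result of \cite{B93}.

\begin{theorem}\label{uniq}
Let $L$ be a centrally closed prime Lie algebra of characteristic $0$. Then $\dim Q/Q_0\le1$.
\end{theorem}

\begin{proof}
Suppose that $q,q'\in Q$ are linearly independent modulo $Q_0$. Let $p,p'$ be their traces, let $M_x,M'_x\in\End_F(L)$ be their multiplication operators, and let $\kappa,\kappa'$ be given by Theorem \ref{main}. Put $E_x=[M_x,M'_x]$ and $s(x)=\kappa'(p(x),x)$. By \eqref{I},
\begin{gather*}
[D_x,M_x]z=\kappa(x,z)x,\qquad[D_x,M'_x]z=\kappa'(x,z)x,\\
[D_{p(x)},M'_x]z=s(x)z+\kappa'(p(x),z)x.
\end{gather*}
Since $D_{p(x)}=2D_xM_x$, it follows that
\begin{equation}\label{E}
2D_xE_xz=s(x)z+\big(\kappa'(p(x),z)+2\kappa'(M_xz,x)\big)x.
\end{equation}
The coefficient of $x$ is the derivative of $s$ at $x$ in the direction $z$. We have $D_xp(x)=0$, and $\kappa(x,p(x))=0$ because $\{x,x\circ x\}=0$. Moving $D_x$ to the right therefore gives $D_xE_xp(x)\equiv-s(x)p(x)$ modulo $Fx$. Comparing with \eqref{E} we get $s(x)\,p(x)\wedge x=0$. The polynomial map $p(x)\wedge x$ is nonzero, so $s=0$. Hence $D_xE_x=0$.

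Thus $x\mapsto E_xz$ is the trace of an element $\Phi(q,q',z)$ of $Q$. As a formula, $\Phi$ is equivariant in its three arguments and skew-symmetric in the first two, and $\Phi(q,q_\mu,z)\equiv\mu(z)q$ modulo $Q_0$. By \eqref{I}, $w\cdot\Phi(q,q',z)\in Q_0$, which means that
\begin{equation}\label{Phi}
\Phi(q,q',[w,z])\equiv\kappa(w,z)q'-\kappa'(w,z)q\pmod{Q_0}.
\end{equation}
By linear independence, $\kappa(w,z)=\mu([w,z])$ and $\kappa'(w,z)=\mu'([w,z])$ for some linear functionals $\mu,\mu'$. Replacing $q,q'$ by $q+q_\mu,q'+q_{\mu'}$, we may assume that $\kappa=\kappa'=0$, that is, $q$ and $q'$ are invariant.

Now \eqref{Phi} shows that $E_xz=\gamma(x,z)x$ for $z\in L'$, where $\gamma$ is an invariant bilinear functional on $L\times L'$. Since $E_xD_x=D_xE_x=0$, the functional $\gamma(x,[y,z])$ is alternating. For $a\in L'$ we thus have $\gamma(a,[y,z])=\gamma(y,[z,a])=\gamma([y,z],a)$, so $\gamma$ is symmetric on $L'$. On $L'$, the expression
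$$M_aM'_bc-M'_aM_bc-\gamma(b,c)a$$
is then symmetric in $b,c$ and skew-symmetric in $a,b$, and hence is zero. For $x,z\in L'$ it follows that
$$[p'(x),p(z)]-[p(x),p'(z)]=4(M_zM'_x-M'_zM_x)[x,z]=4\gamma(x,[x,z])z=0.$$
Apply Lemma \ref{dens}\,(d) to the span of the pairs $(p(x),p'(x))$, $x\in L'$. We obtain a nontrivial linear combination $q''$ of $q$ and $q'$ which vanishes on $L'\times L'$. For each $y\in L$, the map $q''(y,\cdot):L'\to L$ is then a module homomorphism, and so is a scalar $\nu(y)$. For $x\in L'$ we get
$$[q''(y,y),x]=2[y,q''(y,x)]=[2\nu(y)y,x].$$
Hence $q''(y,y)=2\nu(y)y$ and $q''\in Q_0$, a contradiction.
\end{proof}

\begin{corollary}\label{dich}
Let $F$ be algebraically closed. A centrally closed prime Lie algebra $L$ has a nontrivial commuting trace if and only if $L\cong A/F1$, where $A$ is a unital associative algebra or a unital Poisson algebra containing an element $a$ such that $1,a,a^2$ are linearly independent. No $L$ is of both types.
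\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Example \ref{ex}, since rescaling a Lie product does not change its isomorphism class. If $L$ were of both types, then Theorem \ref{uniq} and Example \ref{ex} would give a $q\notin Q_0$ satisfying \eqref{II} both with $\hbar=0$ and with some $\hbar\ne0$. As in Step 3, this implies $D_x^3\in FD_x$ for all $x$. So $L$ is finite-dimensional with only two roots, that is, $L\cong\mathfrak{sl}_2$. But then $Q=Q_0$ by Step 4.
\end{proof}

To remove the assumption of central closedness we need a lemma, which will also be used in Section \ref{s6}.

\begin{lemma}\label{desc}
Let $\theta$ be a linear map from a vector space $V$ onto $L$, and let $b:V\times V\to L$ be a symmetric bilinear map with $[b(x,x),\theta(x)]=0$ for all $x\in V$. Then there exist $q\in Q$ and a linear functional $\chi$ on $V$ such that
$$b(x,y)=q(\theta(x),\theta(y))+\chi(x)\theta(y)+\chi(y)\theta(x).$$
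\end{lemma}

\begin{proof}
We have $[b(x,y),\theta(z)]+[b(y,z),\theta(x)]+[b(z,x),\theta(y)]=0$. If $k,k'\in\ker\theta$, then $b(k,k')$ is central, so it is $0$. Thus $\theta(x)\mapsto b(k,x)$ is a well-defined linear map on $L$. It is commuting, and so is a scalar $\chi(k)$ by the remark after Lemma \ref{bz}. Extend $\chi$ linearly to $V$. Then $b(x,y)-\chi(x)\theta(y)-\chi(y)\theta(x)$ depends only on $\theta(x)$ and $\theta(y)$, and defines $q$.
\end{proof}

\begin{corollary}\label{cadd}
Let $H$ be any prime Lie algebra of characteristic $0$, with extended centroid $C$ and central closure $L$. If $b:H\times H\to L$ is biadditive and $[b(x,x),x]=0$ for all $x\in H$, then
$$b(x,x)=q(x,x)+\mu(x)x,$$
where $\mu:H\to C$ is additive and $q$ arises, as in \eqref{ext}, from a unital Jordan--Lie algebra $C1\oplus L$ over $C$.
\end{corollary}

\begin{proof}
Symmetrize $b$ and extend it to a $C$-bilinear map on $V=C\otimes_{\mathbb Q}H$. Apply Lemma \ref{desc} to the natural map from $V$ onto $L$, and then Theorem \ref{main}.
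\end{proof}

We leave open the cases of positive characteristic and of traces of higher degree. In degree $3$ there are new examples, such as $x\mapsto x^3$ on the skew elements of an algebra with involution.

\section{Lie-admissible algebras}\label{s5}

An algebra $(B,*)$ is {\em third power-associative} if $(x*x)*x=x*(x*x)$, {\em flexible} if $(x*y)*x=x*(y*x)$, and {\em power-associative} if every element generates an associative subalgebra. Each of the last two conditions implies the first.

\begin{example}
Let $A$ be a unital Jordan--Lie algebra and let $\tau$ be a linear functional on $A$ with $\tau(1)=1$. Denote by $A_\tau$ the space $\ker\tau$ with the product
$$x*y=z-\tau(z)1,\quad\mbox{where }z=x\circ y+\tfrac12\{x,y\}.$$
Then $A_\tau$ is third power-associative and $A_\tau^-\cong A/F1$. The matrix algebras with the normalized trace, and with $\circ$ rescaled, give the flexible algebras of \cite{BO, OM}. If $A$ is a Weyl algebra, or the polynomial algebra in $2n$ variables with the symplectic Poisson bracket, then $A_\tau^-$ is an infinite-dimensional central simple Lie algebra.
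\end{example}

\begin{theorem}\label{alb}
Let $B$ be an algebra over a field of characteristic $0$ such that $B^-$ is a centrally closed prime (for instance, central simple) Lie algebra. Then $B$ is third power-associative if and only if $B\cong A_\tau$ for some unital Jordan--Lie algebra $A$ and some $\tau$. In this case:
\begin{enumerate}
\item[{\rm (a)}] $B$ is flexible if and only if $\tau(\{A,A\})=0$.
\item[{\rm (b)}] $B$ is power-associative if and only if either $x*x\in Fx$ for all $x\in B$, or $\tau(a\circ b)=\tau(a)\tau(b)$ for all $a,b\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x*y=q(x,y)+\frac12[x,y]$ with $q$ symmetric. Third power-associativity means that $q\in Q$, so the first assertion is Theorem \ref{main}, with $\tau$ the coefficient of $1$. In the notation of Example \ref{ex}, $\kappa(x,y)=\tau(\{x,y\})$ and $\beta(x,y)=\tau(x\circ y)$. By \eqref{I},
$$x*(y*x)-(x*y)*x=[x,xy]-x[x,y]=\kappa(x,y)x,$$
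which proves (a).

If $B$ is power-associative, then \eqref{II} gives
$$0=x^2x^2-x(x^2x)=\beta(x^2,x)x-\beta(x,x)x^2.$$
So $\beta(x,x)\,x^2\wedge x=0$, and one of these two polynomial factors vanishes identically. This is the alternative in (b). Conversely, if $x*x\in Fx$, then $x$ generates an associative subalgebra. If $\tau$ is multiplicative, then the $\circ$-powers of $x\in\ker\tau$ lie in $\ker\tau$ and have zero Lie products with each other. They therefore span an associative subalgebra of $B$.
\end{proof}

If $B^-$ is merely prime, then Corollary \ref{cadd} describes the product of $B$ inside the central closure in the same way.

\begin{corollary}\label{gp}
Let $B$ be a flexible power-associative algebra of characteristic $0$ such that $B^-$ is a central simple Lie algebra. Then $B$, with its symmetrized product and its commutator, is a Jordan--Lie algebra.
\end{corollary}

\begin{proof}
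By Theorem \ref{alb}, $\kappa=0$, and either $\beta=0$ or $q=q_\mu$. In the first case, \eqref{I} and \eqref{II} are the required identities. In the second case, $\kappa=0$ means that $\mu$ vanishes on $[B,B]=B$. So $q=0$ and we can take $\hbar=0$.
\end{proof}

Grgin and Petersen \cite{GP} derived the identity \eqref{jl}, and with it the alternative between classical and quantum mechanics, from an axiom on the composition of physical systems. Corollary \ref{gp} obtains it within a single algebra, from the Leibniz rule, power-associativity, and central simplicity.

\section{Commutativity preserving surjective linear maps}\label{s6}

In this section $F$ is algebraically closed. Let $B$ be a unital associative algebra. A linear map $\theta:B\to L$ {\em preserves commutativity} if $[x,y]=0$ implies $[\theta(x),\theta(y)]=0$. Scalar multiples of Lie homomorphisms have this property. So does every linear map on $M_2(F)$ that annihilates $1$ (compare \cite[Example 5.2]{B}). There is also a third kind of example.

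\begin{example}
Let $B$ be the enveloping algebra of the three-dimensional Heisenberg Lie algebra, with central generator $z$. The algebra $A=B/zB$ is the polynomial algebra in two variables, and $z^{-1}[x,y]$ induces the symplectic Poisson bracket on it. The natural map from $B$ onto the central simple Lie algebra $A/F1$ preserves commutativity. It annihilates all commutators, so it is not a multiple of a Lie homomorphism.
\end{example}

These three examples correspond to the three cases of our last theorem.

\begin{theorem}\label{pres}
Let $B$ be a unital associative algebra and $L$ a centrally closed prime Lie algebra over an algebraically closed field $F$ of characteristic $0$. Let $\theta:B\to L$ be a surjective linear map which preserves commutativity, or merely satisfies $[\theta(x^2),\theta(x)]=0$ for all $x\in B$. Then we are in one of the following situations.
\begin{enumerate}
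\item[{\rm (a)}] A nonzero scalar multiple of $\theta$ is a Lie homomorphism, and $\ker\theta=I+F1$ for a prime ideal $I$ of $B$.
\item[{\rm (b)}] $\theta(x^2)\in F\theta(x)$ for all $x\in B$, and $B$ has $F$ or $M_2(F)$ as a homomorphic image.
\item[{\rm (c)}] $L=A/F1$ for a unital Poisson algebra $A$, and $\theta(x)=\sigma(x)+F1$ for a homomorphism $\sigma$ from $B$ onto the commutative algebra $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $x\circ y=\frac12(xy+yx)$ in $B$. Linearizing the hypothesis at $1,1,x$ gives $\theta(1)=0$. Apply Lemma \ref{desc} to $b(x,y)=\theta(x\circ y)$. Then $\chi(1)=1$. If $q\in Q_0$, we change $\chi$ so that $q=0$, and take $A=F1\oplus L$ with $\beta=\kappa=0$. Otherwise we take $A$ from Theorem \ref{main}. In both cases $\sigma(x)=\chi(x)1+\theta(x)$ defines a unital surjective map $\sigma:B\to A$ such that
$$\sigma(x\circ y)=\sigma(x)\circ\sigma(y)+\nu(x,y)1$$
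for some bilinear functional $\nu$. The Jordan identity $x^2\circ(x\circ y)=x\circ(x^2\circ y)$ holds in both $B$ and $A$. Applying $\sigma$ to it and comparing the $L$-components, we obtain
\begin{equation}\label{nu}
\nu(x,y)\theta(x^2)=\nu(x^2,y)\theta(x).
\end{equation}

Suppose that $q\notin Q_0$. Then $\theta(x^2)\wedge\theta(x)$ is a nonzero polynomial map, so \eqref{nu} gives $\nu=0$. Thus $\sigma$ is a Jordan homomorphism. If $\hbar=0$, this is (c). Let $\hbar=\epsilon^2\ne0$. We claim that $(A,\star)$ is prime. If the product of two ideals $I_1,I_2$ is zero, then $I_1\cap I_2$ has abelian image in $L$, so it lies in $F1$ and is therefore zero. Then $\{I_1,I_2\}=0$, so one of the two ideals lies in $F1$ and is zero. By Herstein's theorem \cite[Theorem 3.1]{H}, a Jordan homomorphism onto a prime algebra of characteristic $0$ is a homomorphism or an antihomomorphism. Changing the sign of $\epsilon$ if necessary, we may assume that $\sigma$ is a homomorphism. Then $\theta([x,y])=2\epsilon[\theta(x),\theta(y)]$, and (a) holds with $I=\ker\sigma$.

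Suppose that $q=0$. Then $\theta(x^2)=2\chi(x)\theta(x)$ and $\nu(x,y)=\chi(x\circ y)-\chi(x)\chi(y)$. By \eqref{nu}, $\nu(x^2-2\chi(x)x,y)=0$ for all $x,y$. This means that
\begin{equation}\label{quad}
x^2-2\chi(x)x+\big(2\chi(x)^2-\chi(x^2)\big)1\in N,
\end{equation}
where $N=\{k\in B\,|\,\chi(k\circ B)=0\}$. Linearizing \eqref{quad} gives $k\circ x-\chi(x)k\in N$ for $k\in N$. So $N$ is a Jordan ideal, and $1\notin N$.

We now argue as in \cite[Chapter 1]{H}. If $k\in N$, then $N$ contains $k^2\circ x$ and $[k^2,x]=2k\circ[k,x]$. Hence it contains $k^2x$, and then also $yk^2x$, for all $x,y\in B$. The squares of the elements of $N$ therefore vanish in some simple quotient $\overline B$ of $B$. There we have $k\circ(k\circ x)=0$, that is, $kxk=0$, so the image of $N$ is zero. By \eqref{quad}, every element of $\overline B$ is algebraic of degree at most $2$. By Kaplansky's theorem on primitive PI-algebras, $\overline B$ is $F$ or $M_2(F)$. Thus (b) holds.
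\end{proof}

\begin{corollary}
Let $B$ be a unital complex Banach algebra with no irreducible representations of dimension $1$ or $2$. Then every commutativity preserving linear map from $B$ onto a centrally closed prime complex Lie algebra is a scalar multiple of a Lie homomorphism.
\end{corollary}

\begin{proof}
Case (b) of Theorem \ref{pres} is excluded by assumption. In case (c), $B$ would have a maximal ideal with commutative quotient, and this quotient is $\mathbb C$ by the Gelfand--Mazur theorem.
\end{proof}

Unlike \cite[Theorem 5.3]{B}, this corollary requires a prime target. On the other hand, the map need not be continuous or injective, $B$ need not be zero Lie product determined, and no associative product is given on the target.

\end{document}
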